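\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cO}{\mathcal O}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Charge convexity for the $O(N)$ models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the charge convexity conjecture of Aharony and Palti (Phys.\ Rev.\ D, 2021) for the ferromagnetic $O(N)$ models, for all $N\geq2$ and in all dimensions. On $\Z^d$, the smallest decay exponent among local observables of charge $q\in\Z^{\lfloor N/2\rfloor}$ depends only on $\sum_j|q_j|$ and is a convex function of this number. This statement makes no assumption on scaling limits. The same holds for the bottom of the spectrum in the charged sectors of any reflection positive continuum limit. Hence the conjecture is true, starting from the vector representation, in every unitary conformal field theory that arises as a scaling limit of these models. The proof has two ingredients: a log-concavity inequality in the charge, which we deduce from a Lee--Yang theorem with complex transverse fields, and a family of observables that obey this inequality and dominate all others.
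\end{abstract}

\tableofcontents

\section{Introduction}

Since the work of Polyakov \cite{P70} and of Wilson and Fisher \cite{WF72}, critical points have been described by conformal field theories. The basic data of such a theory are the \emph{scaling dimensions} of its operators, which govern the decay of correlations:
\[
\langle\cO(0)\overline{\cO(x)}\rangle\approx|x|^{-2\Delta(\cO)}.
\]
In the presence of a continuous symmetry, operators are sorted by their charge $q$, and one asks for the lowest dimension $\Delta(q)$ at each charge. The standard examples are the $O(N)$ models in three dimensions, which describe the superfluid transition for $N=2$ and the Curie point of isotropic magnets for $N=3$. There $\Delta(q)$ determines which symmetry breaking perturbations are relevant. It has been studied by expansions at large charge \cite{HORW15} and by Monte Carlo methods \cite{BCO18,S22}.

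Motivated by the weak gravity conjecture \cite{AMNV07}, Aharony and Palti \cite{AP21} proposed the \emph{charge convexity conjecture}. It asserts that every unitary conformal field theory in dimension $d\geq3$ with a $U(1)$ symmetry satisfies
\begin{equation}\label{eq:AP}
\Delta(n_1q_0+n_2q_0)\geq\Delta(n_1q_0)+\Delta(n_2q_0),\qquad n_1,n_2\geq1,
\end{equation}
for some $q_0$ of order one. For a non-abelian group, the charge $nq_0$ is replaced by the representation whose highest weight is $n$ times that of a fixed small representation. A strong version, also put forward in \cite{AP21}, asks that one may start from the lightest charged operator. For the $O(N)$ models, the prediction is that the lowest dimension of a symmetric traceless tensor is superadditive in its rank.

The conjecture cannot follow from the axioms of conformal field theory alone, since Sharon and Watanabe \cite{SW23} gave examples in which $q_0$ must be taken arbitrarily large. Modified forms have been established in two dimensions \cite{PS22} and, within effective field theory at large charge, for theories with a moduli space \cite{PS26}. For the $O(N)$ models, which are the first test cases in \cite{AP21}, the evidence comes from the $\varepsilon$-expansion, the $1/N$ expansion and semiclassical methods \cite{AP21,ABSWZ21,MOR22}, and from the numerical values cited above. As noted in \cite{AP21}, the extrapolation of the $\varepsilon$-expansion to $d=3$ is uncontrolled. We know of no earlier proof in three dimensions for any finite $N$.

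In this article we prove the prediction for all $N\geq2$ and all $d$. We obtain convexity, which is stronger than \eqref{eq:AP}, and we treat all charges of a maximal torus at once. Theorem \ref{thm:logconcave} is the underlying correlation inequality, Theorem \ref{thm:lattice} concerns the critical exponents of the lattice model, and Theorem \ref{thm:hamiltonian} concerns continuum limits. We do not prove that the three-dimensional model has a conformal scaling limit. This is presupposed in the language of \cite{AP21}, and we use it only in Corollary \ref{cor:cft}, where the result is translated into that language.

\subsection{Log-concavity in the charge}

Fix $N\geq2$. A \emph{ferromagnet} on a finite set $V$ is a probability measure on $(\R^N)^V$ of the form
\begin{equation}\label{eq:ferro}
\frac1Z\exp\Big(\sum_{\{x,y\}\subset V}J_{xy}\,S_x\cdot S_y\Big)\prod_{x\in V}\rho_x(dS_x),\qquad J_{xy}\geq0.
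\end{equation}
Each $\rho_x$ is either the uniform probability measure on the unit sphere or a quartic measure $e^{-\lambda_x|S|^4-\mu_x|S|^2}dS$ with $\lambda_x>0$ and $\mu_x\in\R$. Expectations are denoted by $\langle\cdot\rangle$. For $f\in\R^V$ we set $S(f)=\sum_xf_xS_x$, and we write $\varphi=S^1+iS^2$.

\begin{theorem}\label{thm:logconcave}
In any ferromagnet and for any $f,g\geq0$, the numbers
\[
a_Q=\frac1{Q!}\big\langle\varphi(f)^Q\,\overline{\varphi(g)}^{\,Q}\big\rangle,\qquad Q\in\N=\{0,1,\dots\},
\]
are nonnegative, and $Q\mapsto-\log a_Q$ is convex. In particular $a_{Q+R}\leq a_Qa_R$.
\end{theorem}

For a Gaussian field, which is a limit of ferromagnets, Wick's theorem gives $a_Q=a_1^Q$. The constants in Theorem \ref{thm:logconcave} are therefore optimal.

\subsection{Convexity of critical exponents}

Let $r=\lfloor N/2\rfloor$. For $\theta\in\R^r$, let $R_\theta\in SO(N)$ be the rotation that multiplies $S^{2j-1}+iS^{2j}$ by $e^{i\theta_j}$ for each $j\leq r$. A function $\cO$ of the spins has \emph{charge} $q\in\Z^r$ if $\cO(R_\theta S)=e^{iq\cdot\theta}\cO(S)$. We write $|q|=\sum_j|q_j|$.

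Consider the nearest-neighbour model on $\Z^d$ with spins on the unit sphere, at any inverse temperature $\beta>0$. Let $\langle\cdot\rangle$ be a weak limit of the measures on growing boxes with free or periodic boundary conditions. A \emph{local observable} is a continuous complex function of finitely many spins. With $\tau_x$ the translation by $x$, define
\begin{align*}
\Delta(\cO)&=\limsup_{|x|\to\infty}\frac{-\log|\langle\cO\,\overline{\tau_x\cO}\rangle|}{2\log|x|}\in[0,\infty],\\
\Delta(q)&=\inf\{\Delta(\cO):\cO\text{ is a local observable of charge }q\}.
\end{align*}

\begin{theorem}\label{thm:lattice}
There is a convex function $D:\N\to[0,\infty]$ with $D(0)=0$ such that the following hold.
\begin{enumerate}
\item[(i)] $\Delta(q)=D(|q|)$ for every $q\in\Z^r$.
\item[(ii)] The infimum defining $\Delta(q)$ is unchanged if $\cO$ is restricted to components of symmetric traceless tensors of rank $|q|$.
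\item[(iii)] $QD(1)\leq D(Q)\leq Q^2\Delta(\varphi_0)$ for every $Q\geq1$.
\end{enumerate}
In particular, \eqref{eq:AP} holds for every $q_0\in\Z^r$.
\end{theorem}

The main case of interest is $\beta=\beta_c$. By (iii), all the exponents are finite as soon as the spin two-point function has a polynomial lower bound. The last assertion says that every charge vector is convex in the sense of \cite{PS22}.

\subsection{Hamiltonians and conformal field theories}

\begin{definition}\label{def:field}
A random $\R^N$-valued distribution $S$ on a manifold $X$ is \emph{ferromagnetic} if there are ferromagnets $S^{(n)}$ on finite sets $V_n$ and positivity preserving linear maps $\iota_n:C_c^\infty(X)\to\R^{V_n}$ such that the finite-dimensional distributions of $f\mapsto S^{(n)}(\iota_nf)$ converge to those of $f\mapsto S(f)$.
\end{definition}

This covers every scaling limit of the spin field of a short-range or long-range $O(N)$ ferromagnet. It also covers every continuum limit of lattice $|S|^4$ theory, whatever the mass counterterm. Ferromagnetic fields have moments of all orders, see Lemma \ref{lem:limit}.

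Let $X=\R\times\Sigma$, where the first coordinate is time and the manifold $\Sigma$ may be discrete. We say that $S$ satisfies (OS) if its law is invariant under time translations and time reflection, and is reflection positive. One then has a Hilbert space $\mathcal H$, generated by polynomials in the positive time fields, and a Hamiltonian $H\geq0$ that commutes with $O(N)$ \cite[Section 6.1]{GJ87}. Let $\mathcal H_q$ be the subspace of charge $q$, and let $E(q)$ be the bottom of the spectrum of $H$ on $\mathcal H_q$, with $E(q)=\infty$ if $\mathcal H_q=\{0\}$.

\begin{theorem}\label{thm:hamiltonian}
Let $S$ be a ferromagnetic field on $\R\times\Sigma$ satisfying \textup{(OS)}. There is a convex function $D:\N\to[0,\infty]$ with $D(0)=0$ such that $E(q)=D(|q|)$ for every $q\in\Z^r$. Moreover, $D(Q)$ is the bottom of the spectrum of $H$ on symmetric traceless tensors of rank $Q$.
\end{theorem}

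Let $S$ be a scalar primary field of dimension $\Delta_S$ in a unitary conformal field theory on $\R^d$. Radial quantization says that
\begin{equation}\label{eq:radial}
\widetilde S(s,\omega)=e^{\Delta_Ss}S(e^s\omega),\qquad(s,\omega)\in\R\times\mathbb S^{d-1},
\end{equation}
is rotation invariant and satisfies (OS). The spectrum of its Hamiltonian is the set of scaling dimensions of the theory generated by $S$. These are the only properties of conformal fields that we use.

\begin{corollary}\label{cor:cft}
Consider a unitary conformal field theory generated by a ferromagnetic field on $\R^d$. Let $D(Q)$ be the lowest dimension of an operator that is a symmetric traceless $O(N)$ tensor of rank $Q$.
\begin{enumerate}
\item[(i)] The function $D$ is convex, and $D(Q+R)\geq D(Q)+D(R)$. It is unchanged if one allows only operators that are scalars under spatial rotations.
\item[(ii)] The lowest dimension at charge $q\in\Z^r$ is $D(|q|)$.
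\item[(iii)] For every circle subgroup $\{R_{tw}:t\in\R\}$ with $w\in\Z^r\setminus\{0\}$, inequality \eqref{eq:AP} holds with $q_0=\max_j|w_j|$.
\end{enumerate}
\end{corollary}

By (ii), no charged operator has dimension below $D(1)$. Thus (i) is the strong version of the conjecture.

\subsection{Strategy of proof}

\paragraph{Part I: Zeros.} By charge conservation, the partition function with source $u\varphi(f)+v\overline{\varphi(g)}$ depends only on the product $uv$, and it is the exponential generating function of the $a_Q$. A Lee--Yang theorem with complex transverse fields shows that it does not vanish when $\Re u>0$ and $\Re v>0$. Its zeros in the variable $uv$ are then negative, and Newton's inequalities give Theorem \ref{thm:logconcave}. The use of real zeros to obtain inequalities goes back to Heilmann and Lieb \cite{HL72} and Newman \cite{N75}. It is essential here that $f$ and $g$ may have distant supports, since this turns an inequality between moments into one between decay rates.

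The Lee--Yang theorem \cite{LY52} is classical for $N=2,3$ \cite{DN75,D79,LS81}. For all $N$ it was obtained recently in \cite{LYa,LYb}, the first of which draws on the theory of hyperbolic polynomials. We claim no novelty for the version that we need, Theorem \ref{thm:LY}. Because its precise zero-free region matters to us, we include a full proof, also based on that theory.

\paragraph{Part II: Domination.} Theorem \ref{thm:logconcave} applies to very special observables, whereas $\Delta(q)$ is an infimum over all of them, and an infimum of convex functions need not be convex. We overcome this with the observables
\[
\varphi(f)^Q\exp\big(\tfrac12|S(f)|^2\big),\qquad f\geq0.
\]
The exponential factor can be read in two ways. As a change of the couplings it is ferromagnetic, so Theorem \ref{thm:logconcave} still applies. As a power series it contains every contraction of pairs of spins in the support of $f$, and this allows it to dominate an arbitrary observable. Since the correlations increase with $f$, the infimum becomes a limit of convex functions.

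\subsection{Open problems}

\begin{enumerate}
\item[(i)] \textbf{Strict convexity.} In $d=3$ one expects $D(2)>2D(1)$ at the critical point. This would show that the scaling limit is not Gaussian.
\item[(ii)] \textbf{Large charge.} The growth predicted in \cite{HORW15} for $d=3$ is $D(Q)\sim cQ^{3/2}$. It lies between the two bounds of Theorem \ref{thm:lattice}(iii).
\item[(iii)] \textbf{Other theories.} Our argument does not cover the tricritical models and gauge theories examined in \cite{AP21}.
\end{enumerate}

\subsection{Paper organization}

\begin{itemize}
\item[-] Section \ref{sec:prelim} fixes notation and recalls the expansion of correlations in pairings.
\item[-] Section \ref{sec:ineq} proves Theorem \ref{thm:logconcave} and the domination inequality for monomials.
\item[-] Section \ref{sec:lattice} proves Theorem \ref{thm:lattice}.
\item[-] Section \ref{sec:ham} proves Theorem \ref{thm:hamiltonian} and Corollary \ref{cor:cft}.
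\item[-] Appendix \ref{app:LY} proves the Lee--Yang theorem used in Section \ref{sec:ineq}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

\textit{Convexity.} A function $D:\N\to(-\infty,\infty]$ is convex if
\[
(l-i)D(j)\leq(l-j)D(i)+(j-i)D(l),\qquad i<j<l.
\]
A convex function with $D(0)=0$ is superadditive, and if it is nonnegative then it is nondecreasing. A pointwise limit superior of convex functions is convex, provided that it does not take the value $-\infty$.

\textit{Vectors.} The product $v\cdot v'$ on $\C^N$ is bilinear. Let $(e_j)$ be the standard basis and $u_j=e_{2j-1}+ie_{2j}$, so that $\varphi=u_1\cdot S$. Let $\mathcal B$ be the basis formed by the vectors $u_j/\sqrt2$ and $\bar u_j/\sqrt2$, together with $e_N$ if $N$ is odd. For $v,v'\in\mathcal B$, the product $v\cdot v'$ equals $1$ if $v'=\bar v$ and $0$ otherwise.

\textit{Monomials.} A \emph{monomial} of degree $n$ is a product $M=\prod_{i=1}^nv_i\cdot S(f_i)$ with $v_i\in\mathcal B$ and real $f_i$. Each factor has a charge of $\ell^1$ norm at most one, and the charge of $M$ is their sum. We say that $M$ is \emph{subordinate} to $f$ if $|f_i|\leq f$ for all $i$.

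\textit{Integrals.} In a ferromagnet, $[F]=Z\langle F\rangle$ denotes the unnormalized integral.

\subsection{Expansion in pairings}

The following lemma is a form of the classical loop expansion \cite{BFS82,CPS00}.

\begin{lemma}\label{lem:pairing}
For every ferromagnet and every $n$ there are multilinear forms $W_\pi$ on $(\R^V)^n$, indexed by the pairings $\pi$ of $\{1,\dots,n\}$, such that for all $v_1,\dots,v_n\in\C^N$,
\begin{equation}\label{eq:pairing}
\Big[\prod_{i=1}^nv_i\cdot S(f_i)\Big]=\sum_\pi W_\pi(f_1,\dots,f_n)\prod_{\{i,j\}\in\pi}v_i\cdot v_j.
\end{equation}
The coefficients of $W_\pi$ are nonnegative and nondecreasing in the couplings $J_{xy}$.
\end{lemma}

\begin{proof}
By $O(N)$ invariance, the odd moments of $\rho_x$ vanish and its moments of order $2k$ are a positive multiple of those of a standard Gaussian vector:
\[
\int\prod_{i=1}^{2k}w_i\cdot S\,\rho_x(dS)=c_{x,k}\sum_{\text{pairings}}\ \prod_{\{i,j\}}w_i\cdot w_j,\qquad c_{x,k}>0.
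\]
Expand the exponential in \eqref{eq:ferro} and apply this formula at each site. In each term, the contractions form closed loops, each contributing a factor $N$, and open paths, which pair the indices $1,\dots,n$ and contribute the factors $v_i\cdot v_j$. Let $W_\pi$ collect the terms whose open paths induce $\pi$. Its coefficients are power series in $J$ with nonnegative coefficients. They converge, as one sees by taking all $v_i=e_1$.
\end{proof}

Consider a product of factors $\varphi(f)$, $\overline{\varphi(g)}$, $|S(f)|^2$ and $|S(g)|^2$ with $f,g\geq0$. Write $|S|^2=\sum_a(e_a\cdot S)^2$ and apply \eqref{eq:pairing}. After summing over the indices $a$, the coefficient of each $W_\pi$ is a product of factors $N$, $u_1\cdot\bar u_1=2$ and $u_1\cdot u_1=\bar u_1\cdot\bar u_1=0$. This proves the following.

\begin{corollary}\label{cor:positive}
The integral $[\,\cdot\,]$ of such a product is a combination of the $W_\pi$ with nonnegative coefficients. It is nonnegative, and nondecreasing in $f$, $g$ and $J$.
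\end{corollary}

\section{Log-concavity and domination}\label{sec:ineq}

Throughout this section we work in a fixed ferromagnet.

\subsection{Proof of Theorem \ref{thm:logconcave}}

We use the following theorem, which is proved in Appendix \ref{app:LY}.

\begin{theorem}\label{thm:LY}
Let $h\in(\C^N)^V$ satisfy $\Re h_x^1>|\Im(h_x^2,\dots,h_x^N)|$ for every $x\in V$. Then $\langle\exp(\sum_xh_x\cdot S_x)\rangle\neq0$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:logconcave}]
Terms of nonzero charge have zero expectation. Hence, for $u,v\in\C$,
\begin{equation}\label{eq:Xi}
\big\langle e^{u\varphi(f)+v\overline{\varphi(g)}}\big\rangle=\Xi(uv),\qquad\Xi(t)=\sum_{Q\geq0}\frac{a_Q}{Q!}t^Q.
\end{equation}
The left-hand side corresponds to the field
\[
h_x=\big(uf_x+vg_x,\ i(uf_x-vg_x),\ 0,\dots,0\big).
\]
This field satisfies the condition of Theorem \ref{thm:LY} if $f,g>0$ and $\Re u,\Re v>0$. For such $u$ and $v$, the product $uv$ ranges over $\C\setminus(-\infty,0]$. Thus all zeros of $\Xi$ are negative. Since $\Xi(0)=1$, Hurwitz's theorem extends this to $f,g\geq0$.

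The spins are bounded or have quartic tails, so taking $u=v$ in \eqref{eq:Xi} gives $|\Xi(t)|\leq Ce^{C|t|^{2/3}}$. By Hadamard's factorization theorem,
\begin{equation}\label{eq:product}
\Xi(t)=\prod_j(1+\gamma_jt),\qquad\gamma_j\geq0,\qquad\sum_j\gamma_j=a_1.
\end{equation}
Therefore $a_Q=Q!\,s_Q$, where $s_Q\geq0$ is the $Q$-th elementary symmetric function of the $\gamma_j$. Newton's inequalities, applied to finitely many $\gamma_j$ and followed by a limit, give $s_Q^2\geq\frac{Q+1}Qs_{Q-1}s_{Q+1}$. This is the inequality $a_Q^2\geq a_{Q-1}a_{Q+1}$. Moreover $a_0=1$, and $a_Q=0$ implies $a_{Q+1}=0$. Hence $-\log a_Q$ is convex and vanishes at $0$.
\end{proof}

\subsection{The dominating observables}

For $q\in\Z^r$ and $f\geq0$, define
\[
\Psi_q(f)=P_q(S(f))\,e^{|S(f)|^2/2},\qquad P_q(y)=\prod_{j:\,q_j>0}(u_j\cdot y)^{q_j}\prod_{j:\,q_j<0}(\bar u_j\cdot y)^{-q_j}.
\]
The polynomial $P_q$ is harmonic and homogeneous of degree $|q|$. Thus $\Psi_q(f)$ has charge $q$ and is a component of a symmetric traceless tensor of rank $|q|$. For $k\in\N$ and $f,g\geq0$, let
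\begin{equation}\label{eq:Ak}
A_k(f,g)=\Big\langle\varphi(f)^k\,\overline{\varphi(g)}^{\,k}\,e^{|S(f)|^2/2+|S(g)|^2/2}\Big\rangle.
\end{equation}

\begin{lemma}\label{lem:Ak}
Let $f,g\geq0$.
\begin{enumerate}
\item[(i)] The function $k\mapsto-\log\big(A_k(f,g)/(k!\,A_0(f,g))\big)$ is convex.
\item[(ii)] The quantity $ZA_k(f,g)$ is nondecreasing in $f$, $g$ and $J$.
\item[(iii)] $\langle\Psi_q(f)\overline{\Psi_q(g)}\rangle=c_qA_{|q|}(f,g)$, where $c_q>0$ depends only on $q$ and $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplying \eqref{eq:ferro} by the exponential in \eqref{eq:Ak} adds $f_xf_y+g_xg_y$ to $J_{xy}$ and multiplies each $\rho_x$ by $e^{(f_x^2+g_x^2)|S_x|^2/2}$. After normalization the result is again a ferromagnet, so (i) follows from Theorem \ref{thm:logconcave}. Part (ii) follows from Corollary \ref{cor:positive} by expanding the exponential. For (iii), the form
\[
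(P,P')\mapsto\Big\langle P(S(f))\,\overline{P'(S(g))}\,e^{|S(f)|^2/2+|S(g)|^2/2}\Big\rangle
\]
is $O(N)$ invariant. The harmonic polynomials of degree $|q|$ form an irreducible representation of $O(N)$. By Schur's lemma, the form is on this space a multiple of the inner product of $L^2(\mathbb S^{N-1})$. It remains to compare $P_q$ with $(u_1\cdot y)^{|q|}$.
\end{proof}

\subsection{Domination of monomials}

Expanding the exponential in \eqref{eq:Ak} gives $A_k=\sum_{p,p'\geq0}A_k^{p,p'}$, where
\[
A_k^{p,p'}(f,g)=\Big\langle\varphi(f)^k\,\overline{\varphi(g)}^{\,k}\,\frac{|S(f)|^{2p}}{2^pp!}\,\frac{|S(g)|^{2p'}}{2^{p'}p'!}\Big\rangle\geq0.
\]

\begin{proposition}\label{prop:monomial}
Let $M$ and $M'$ be monomials of charge $q$ and of degrees $n$ and $n'$, subordinate to $f$ and $g$ respectively. Then
\begin{equation}\label{eq:monomial}
\frac{|\langle M\,\overline{M'}\rangle|}{n!\,n'!}\leq\sum_{k\geq|q|}\frac{A_k^{p,p'}(f,g)}{k!^2},
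\end{equation}
where the sum is restricted to those $k$ for which $n=k+2p$ and $n'=k+2p'$ with $p,p'\in\N$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:pairing} to the $n+n'$ factors of $M\overline{M'}$. Call a pair \emph{crossing} if it joins a factor of $M$ to a factor of $\overline{M'}$, and \emph{internal} otherwise. The coefficient of $W_\pi$ in \eqref{eq:pairing} is $0$ or $1$. If it is $1$, every internal pair has total charge zero. The factors of $M$ that belong to crossing pairs then carry the whole charge $q$, so there are at least $|q|$ of them. Since $W_\pi$ has nonnegative coefficients,
\[
\big|[M\overline{M'}]\big|\leq\sum_{k\geq|q|}\ \sum_{\pi\text{ with $k$ crossing pairs}}W_\pi(f,\dots,f,g,\dots,g).
\]
For fixed $k$, group the pairings according to their set of internal pairs. The number of groups is
\[
\frac{n!}{k!\,2^pp!}\cdot\frac{n'!}{k!\,2^{p'}p'!}.
\]
Fix a group. Assign the vector $u_1$ to the $k$ crossing factors of $M$ and $\bar u_1$ to those of $\overline{M'}$. To both members of each internal pair assign $e_a$, and sum over $a$, separately for each pair. The left-hand side of \eqref{eq:pairing} becomes
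\[
\big[\varphi(f)^k\,\overline{\varphi(g)}^{\,k}\,|S(f)|^{2p}\,|S(g)|^{2p'}\big].
\]
On the right-hand side, every pairing has a nonnegative coefficient by Corollary \ref{cor:positive}, and the pairings of the chosen group have coefficient $2^kN^{p+p'}\geq1$. The last display therefore bounds the sum of $W_\pi$ over the group. Summing over the groups and dividing by $Z$ gives \eqref{eq:monomial}.
\end{proof}

\section{Critical exponents on the lattice}\label{sec:lattice}

We now consider the model of Theorem \ref{thm:lattice}. For $m\geq1$, let $f_m=m\mathbf 1_{[-m,m]^d}$. The inequalities in this section involve only local observables and have constants independent of the volume. It therefore suffices to prove them in large finite boxes, and Lemma \ref{lem:Ak} passes to the infinite volume limit for the same reason.

\subsection{Domination of local observables}

\begin{proposition}\label{prop:local}
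Let $\cO$ be a local observable of charge $q$. There are $m$ and $C$ such that, for all sufficiently large $|x|$,
\[
|\langle\cO\,\overline{\tau_x\cO}\rangle|\leq CA_{|q|}(f_m,\tau_xf_m).
\]
\end{proposition}

\begin{proof}
Let $\cO$ depend on the spins in a finite set $B$, and let $\partial B$ be the exterior boundary of $B$. We first integrate out the spins in $B$, which replaces $\cO$ by an entire function of the boundary spins:
\[
F=\int\cO\,\exp\Big(\beta\sum_{\{a,a'\}\subset B,\ a\sim a'}S_a\cdot S_{a'}+\beta\sum_{a\in B,\ b\in\partial B,\ a\sim b}S_a\cdot S_b\Big)\prod_{a\in B}\rho_a(dS_a).
\]
Let a prime refer to the ferromagnet on the same vertex set in which the couplings of all edges meeting $B\cup(B+x)$ are set to zero. If $B\cup\partial B$ is disjoint from its translate by $x$, then
\begin{equation}\label{eq:markov}
[\cO\,\overline{\tau_x\cO}]=[F\,\overline{\tau_xF}]'.
\end{equation}

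In the boundary term of $F$, write $S_a\cdot S_b=\sum_{v\in\mathcal B}(\bar v\cdot S_a)(v\cdot S_b)$ and expand the exponential. This expresses $F$ as a series of monomials $\prod_{i=1}^nv_i\cdot S_{b_i}$. By invariance of the integral over $B$ under $R_\theta$, only monomials of charge $q$ have nonzero coefficients. Since $|\bar v\cdot S_a|\leq1$, the absolute values of the coefficients in degree $n$ sum to at most $C_0\kappa^n/n!$. Here $C_0$ depends on $\cO$, $B$ and $\beta$, and $\kappa$ is $\beta N$ times the number of edges from $B$ to $\partial B$.

Choose $m\geq\kappa$ with $\partial B\subset[-m,m]^d$. Each of these monomials, multiplied by $\kappa^n$, is subordinate to $f_m$. Apply Proposition \ref{prop:monomial} in the primed ferromagnet and sum over $n$ and $n'$. With $Q=|q|$ and $A_k=A_k(f_m,\tau_xf_m)$, we obtain from \eqref{eq:markov} and Lemma \ref{lem:Ak}(ii) that
\[
Z\,|\langle\cO\,\overline{\tau_x\cO}\rangle|\leq C_0^2\sum_{k\geq Q}\frac{Z'A_k'}{k!^2}\leq C_0^2\sum_{k\geq Q}\frac{ZA_k}{k!^2}.
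\]
Finally let $a_k=A_k/(k!A_0)$. By Lemma \ref{lem:Ak}(i), $a_k\leq a_Qa_1^{k-Q}$ for $k\geq Q$, and $a_1\leq\|f_m\|_1^2$ because the spins have unit length. Hence
\[
\sum_{k\geq Q}\frac{A_k}{k!^2}\leq A_0a_Q\sum_{k\geq Q}\frac{a_1^{k-Q}}{k!}\leq e^{\|f_m\|_1^2}A_Q.\qedhere
\]
\end{proof}

\subsection{A quadratic bound}

The next lemma uses Ginibre's duplicated variables \cite{G70}. Inequality \eqref{eq:rsd} below is the rotor analogue of an inequality of Regev and Stephens-Davidowitz for Gaussians on lattices \cite{RSD17}.

\begin{lemma}\label{lem:quadratic}
For $Q\geq1$, we have $\langle\varphi_0^Q\,\overline{\varphi}_x^{\,Q}\rangle\geq\langle\varphi_0\overline{\varphi}_x\rangle^{Q^2}$.
\end{lemma}

\begin{proof}
Condition on all the variables $|\varphi_y|,S_y^3,\dots,S_y^N$. The phases $\theta_y$ of the $\varphi_y$ then form a plane rotor model with couplings $J_{yz}=\beta|\varphi_y||\varphi_z|$ on the edges. For an integer vector $a$, let $c(a)$ be the conditional expectation of $\chi_a(\theta)=e^{ia\cdot\theta}$.

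Take two independent copies of the phases and write them as $\xi+\eta$ and $\xi-\eta$. This substitution preserves Haar measure, and it turns the joint density into a multiple of
\[
\exp\Big(2\sum_{\{y,z\}}J_{yz}\cos(\xi_y-\xi_z)\cos(\eta_y-\eta_z)\Big).
\]
This is a positive semidefinite kernel in $(\xi,\eta)$. For the associated Hermitian form, $c(a)c(b)=(\chi_{a+b},\chi_{b-a})$, and in particular $c(b)=(\chi_b,\chi_b)\geq0$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:rsd}
c(a)^2c(b)^2\leq c(a+b)\,c(b-a).
\end{equation}
The numbers $c_n=c(n\delta_0-n\delta_x)$ thus satisfy $c_{n+1}c_{n-1}\geq c_n^2c_1^2$, and by induction $c_Q\geq c_1^{Q^2}$. Since $|\varphi_y|\leq1$, Jensen's inequality gives
\[
\langle\varphi_0^Q\,\overline\varphi_x^{\,Q}\rangle=\big\langle|\varphi_0\varphi_x|^Qc_Q\big\rangle\geq\big\langle(|\varphi_0\varphi_x|c_1)^{Q^2}\big\rangle\geq\langle\varphi_0\overline\varphi_x\rangle^{Q^2}.\qedhere
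\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:lattice}}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
Define
\[
D_m(k)=\limsup_{|x|\to\infty}\frac{-\log A_k(f_m,\tau_xf_m)}{2\log|x|}\in[0,\infty].
\]
Since $1\leq A_0(f_m,\tau_xf_m)\leq e^{\|f_m\|_1^2}$, dividing $A_k$ by $k!A_0$ does not change this limit superior. By Lemma \ref{lem:Ak}(i), $D_m$ is convex and $D_m(0)=0$. By Lemma \ref{lem:Ak}(ii), $D_m$ is nonincreasing in $m$. Its pointwise limit $D$ is therefore convex.

Proposition \ref{prop:local} gives $\Delta(\cO)\geq D(|q|)$ for every local observable of charge $q$. Lemma \ref{lem:Ak}(iii) gives $\Delta(\Psi_q(f_m))=D_m(|q|)$, which tends to $D(|q|)$. This proves (i) and (ii). The first inequality in (iii) follows from convexity, and the second from (i) and Lemma \ref{lem:quadratic}. Finally, \eqref{eq:AP} follows from (i) and the superadditivity of $D$.
\end{proof}

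\section{The $O(N)$ Hamiltonians}\label{sec:ham}

\subsection{Passing to the limit}

We first show that our inequalities survive the convergence in Definition \ref{def:field}. The argument follows Newman \cite{N75} and Newman and Wu \cite{NW19}. We call a test function $f$ \emph{small} if $f\geq0$ and $\langle S^1(f)^2\rangle<1/4$.

\begin{lemma}\label{lem:limit}
Let $S$ be a ferromagnetic field. All its moments are finite, and they are the limits of those of the approximating ferromagnets. If $f$ and $g$ are small, the same is true of $A_k(f,g)$ and of $\langle\Psi_q(f)\overline{\Psi_q(g)}\rangle$, and the power series of $\Psi_q(f)$ converges in $L^2$.
\end{lemma}

\begin{proof}
In a ferromagnet, let $f\geq0$ and $\sigma^2=\langle S^1(f)^2\rangle$. Take $g=f$ and $u=v\in\R$ in \eqref{eq:Xi}. Then $a_1=2\sigma^2$, and \eqref{eq:product} gives $\Xi(u^2)\leq e^{2\sigma^2u^2}$. By rotation invariance,
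\begin{equation}\label{eq:subgaussian}
\langle e^{h\cdot S(f)}\rangle\leq e^{\sigma^2|h|^2/2},\qquad h\in\R^N.
\end{equation}
In particular $\langle S^1(f)^4\rangle\leq C\sigma^4$. By the Paley--Zygmund inequality, $S^1(f)^2\geq\sigma^2/2$ with probability bounded below by a universal constant. Hence $\sigma$ stays bounded along any sequence that converges in law, and then so do all moments, by \eqref{eq:subgaussian}. Every test function is a difference of nonnegative ones, so the first assertion follows.

Averaging \eqref{eq:subgaussian} over a Gaussian vector $h$ gives $\langle e^{2|S(f)|^2}\rangle\leq(1-4\sigma^2)^{-N/2}$ when $\sigma^2<1/4$. For small $f$ and $g$, the exponential in \eqref{eq:Ak} is thus eventually bounded in $L^2$ along the approximating sequence. The remaining assertions follow by uniform integrability and dominated convergence.
\end{proof}

Consequently, parts (i) and (iii) of Lemma \ref{lem:Ak} hold for ferromagnetic fields when $f$ and $g$ are small. So do Proposition \ref{prop:monomial} and the bound $A_k^{p,p'}\leq A_k$, since the maps $\iota_n$ preserve subordination.

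\subsection{Proofs of Theorem \ref{thm:hamiltonian} and Corollary \ref{cor:cft}}

Let $\tau_s$ and $\vartheta$ denote time translation and time reflection. A polynomial $F$ in the positive time fields defines a vector $\widehat F\in\mathcal H$ with
\[
(e^{-sH}\widehat F,\widehat F)=\langle\tau_sF\,\overline{\vartheta F}\rangle,\qquad s\geq0.
\]
The map $F\mapsto\widehat F$ is a contraction from $L^2$, so it extends to $L^2$ limits of such polynomials. By the spectral theorem, the limit
\[
\mathcal E(F)=-\lim_{s\to\infty}\frac1s\log\langle\tau_sF\,\overline{\vartheta F}\rangle\in[0,\infty]
\]
exists and is the bottom of the support of the spectral measure of $\widehat F$. Positive time monomials of charge $q$ span a dense subspace of $\mathcal H_q$. Therefore
\begin{equation}\label{eq:Einf}
E(q)=\inf\{\mathcal E(M):M\text{ is a positive time monomial of charge }q\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:hamiltonian}]
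Choose small functions $f_m\in C_c^\infty((0,\infty)\times\Sigma)$ such that every compact subset of $(0,\infty)\times\Sigma$ lies in $\{f_m>0\}$ for all large $m$. Define
\[
D_m(k)=-\lim_{s\to\infty}\frac1s\log A_k(\tau_sf_m,\vartheta f_m).
\]
By Lemma \ref{lem:Ak}(iii), this limit exists and
\begin{equation}\label{eq:upper}
D_m(|q|)=\mathcal E(\Psi_q(f_m))\geq E(q)\geq0.
\end{equation}
As $A_0\geq1$, we have $D_m(0)=0$. By Lemma \ref{lem:Ak}(i), $D_m$ is convex, and hence nondecreasing.

Let $M$ be a positive time monomial of charge $q$ and degree $n$. For large $m$, a positive multiple of $M$ is subordinate to $f_m$. Proposition \ref{prop:monomial} then gives, with $C$ independent of $s$,
\[
\langle\tau_sM\,\overline{\vartheta M}\rangle\leq C\sum_{k=|q|}^nA_k(\tau_sf_m,\vartheta f_m).
\]
Thus $\mathcal E(M)\geq\min_{k\geq|q|}D_m(k)=D_m(|q|)$ for all large $m$. Together with \eqref{eq:Einf} and \eqref{eq:upper}, this shows that
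\[
E(q)=\lim_{m\to\infty}D_m(|q|).
\]
Hence $D=\lim_mD_m$ exists, is convex, and satisfies $E(q)=D(|q|)$.

Every symmetric traceless multiplet of rank $Q$ contains a vector of charge $q=(Q,0,\dots,0)$. The spectrum of $H$ on these multiplets therefore lies in $[D(Q),\infty)$. The vectors defined by $\Psi_q(f_m)$ show that its bottom is $D(Q)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cft}]
The change of test functions in \eqref{eq:radial} preserves positivity, so $\widetilde S$ is ferromagnetic and Theorem \ref{thm:hamiltonian} applies. Since $\mathbb S^{d-1}$ is compact, the functions $f_m$ may be chosen independent of $\omega$, and then the $\Psi_q(f_m)$ are rotation invariant. This proves (i) and (ii).

A vector of charge $q$ has charge $w\cdot q$ under the circle subgroup in (iii). The minimum of $|q|$ subject to $w\cdot q=nq_0$ is $n$. Since $D$ is nondecreasing, the lowest dimension at charge $nq_0$ is $D(n)$, which is superadditive.
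\end{proof}

\appendix

\section{Zeros of the partition function}\label{app:LY}

In this appendix we prove Theorem \ref{thm:LY}. As in \cite{LS81}, the interaction is treated as a differential operator acting on a product of single-spin transforms.

\subsection{Stable and hyperbolic polynomials}

A real homogeneous polynomial $F$ is \emph{hyperbolic} with respect to a vector $e$ if $F(e)\neq0$ and $s\mapsto F(x+se)$ has only real roots for every real $x$. It is \emph{strictly hyperbolic} if these roots are simple whenever $x\notin\R e$. We use two classical results.

\begin{itemize}
\item[-] (G\aa rding \cite{G59}) If $F$ is hyperbolic with respect to $e$, then it is hyperbolic with respect to every point of the connected component of $\{F\neq0\}$ that contains $e$.
\item[-] (Nuij \cite{N68}) Among homogeneous polynomials of a given degree, those that are strictly hyperbolic with respect to $e$ form an open set. Its closure contains all those that are hyperbolic with respect to $e$.
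\end{itemize}

Let $L=\{y\in\R^N:y^1>|(y^2,\dots,y^N)|\}$ and $K=L^V$, and fix $e\in K$. Call a real polynomial $p$ on $(\R^N)^V$ \emph{stable} if it has no zero in the tube $(\R^N)^V+iK$.

By Hurwitz's theorem, a nonzero limit of stable polynomials of bounded degree is stable. By scaling, if $p$ is stable, then so is its top degree part $p_{\rm top}$, and so is the lowest degree part of $p(x+\cdot)$ for each real $x$. A homogeneous stable polynomial has no zero in $K$. Finally,
\begin{equation}\label{eq:criterion}
p\text{ is stable}\iff p_{\rm top}\text{ has no zero in }K\text{ and }p(x+se)\text{ is real-rooted in }s\text{ for all real }x.
\end{equation}
The forward implication is immediate. Conversely, the conditions on the right make the homogenization $w^{\deg p}p(x/w)$ hyperbolic with respect to $(0,e)$. By G\aa rding's theorem it is hyperbolic with respect to $(0,y)$ for every $y\in K$, whence $p(x+iy)\neq0$.

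\subsection{A flow that preserves stability}

For $c\in[0,\infty)^V$, let
\[
\Box_c=\partial_1^2-\sum_{j=2}^N\partial_j^2,\qquad\partial_j=\sum_{x\in V}c_x\frac{\partial}{\partial z_x^j}.
\]

\begin{lemma}\label{lem:trace}
If $P$ is stable and homogeneous of degree $k\geq2$, then $(\Box_cP)(e)/P(e)\geq0$.
\end{lemma}

\begin{proof}
We may assume that $P>0$ on $K$. Let $G$ be the Hessian of $P$ at $e$. For real $v$, we have $P(e+sv)=P(e)\prod_i(1+s\lambda_i)$ with real $\lambda_i$. If $\partial_vP(e)=0$, then $\sum_i\lambda_i=0$ and $G(v,v)=-P(e)\sum_i\lambda_i^2\leq0$. Hence $G$ has at most one positive eigenvalue.

Next, let $a\in K$. For $z$ in the tube, all $k$ roots of $s\mapsto P(z+sa)$ lie in the open lower half-plane, so $\partial_aP(z)\neq0$. Thus $\partial_aP$ is stable. It is positive at $a$, and hence on $K$. Repeating this once shows that $G\geq0$ on $\overline K\times\overline K$.

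Let $b$ be the pullback of $G$ by the map $\R^N\ni y\mapsto(c_xy)_{x\in V}$. It has at most one positive eigenvalue and is nonnegative on $\overline L\times\overline L$. We must show that $b_{11}\geq\sum_{j\geq2}b_{jj}$. Since $b(e_1,\cdot)\geq0$ on $\overline L$, we have
\[
\sum_{j\geq2}b_{1j}^2\leq b_{11}^2.
\]
No $2\times2$ principal block of $b$ is positive definite. If $b_{11}>0$, this gives $b_{jj}\leq b_{1j}^2/b_{11}$, and the claim follows by summing over $j$. If $b_{11}=0$, then $b(e_1,\cdot)=0$. In that case $b(y,y')=b(e_1+y,e_1+y')\geq0$ for all small $y$ and $y'$, so $b=0$.
\end{proof}

\begin{proposition}\label{prop:flow}
If $p$ is stable and $t\geq0$, then $e^{-t\Box_c}p$ is stable.
\end{proposition}

\begin{proof}
The flow does not change $p_{\rm top}$, so by Hurwitz's theorem we may approximate both the operator and the polynomial. We replace $\Box_c$ by $\mathcal D=\Box_c+\varepsilon\partial_e^2$ with $\varepsilon>0$. Next we replace $p(z)$ by $p(z+\delta\ell(z)e)$, where $\ell(z)=\sum_xz_x^1$ and $\delta>0$. This polynomial is stable, and its top part has no zero in $\overline K\setminus\{0\}$. The latter condition is open. By Nuij's theorem and \eqref{eq:criterion}, we may therefore also assume that the homogenization of $p$ is strictly hyperbolic with respect to $(0,e)$.

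Let $p_t=e^{-t\mathcal D}p$ and let $F_t(w,x)$ be its homogenization. By \eqref{eq:criterion}, it suffices to show that $F_t$ is strictly hyperbolic for all $t\geq0$. Suppose not. By openness there is a first time $T>0$ at which this fails. By continuity of roots, $F_T$ is hyperbolic, so $p_T$ is stable. Since $F_t(0,\cdot)=p_{\rm top}$ does not depend on $t$, a multiple root must occur at a point with $w\neq0$. Hence there is a real $x$ such that $s\mapsto p_T(x+se)$ vanishes at $s=0$ to some order $k\geq2$.

Let $P$ be the lowest degree part of $p_T(x+\cdot)$. It is stable, so $P(e)\neq0$ and $P$ has degree $k$. As $\eta\downarrow0$,
\[
\eta^{-k}p_{T-\eta^2}(x+\eta y)=e^{\mathcal D}\big(\eta^{-k}p_T(x+\eta\,\cdot)\big)(y)\longrightarrow(e^{\mathcal D}P)(y).
\]
The left-hand side is real-rooted on the line $y=se$. Hence so is
\[
(e^{\mathcal D}P)(se)=P(e)s^k+(\mathcal DP)(e)s^{k-2}+\cdots.
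\]
Its roots $s_i$ sum to zero, so $(\mathcal DP)(e)/P(e)=-\frac12\sum_is_i^2\leq0$. But Lemma \ref{lem:trace} gives $(\mathcal DP)(e)/P(e)\geq\varepsilon k(k-1)>0$, a contradiction.
\end{proof}

\subsection{Single spins}

The following lemma is known, see \cite{KM89} for isotropic measures with this property.

\begin{lemma}\label{lem:single}
If $\rho$ is spherical or quartic, then $\int e^{h\cdot S}\rho(dS)=\psi(h\cdot h)$ with
\[
\psi(w)=\psi(0)\prod_j(1+w/\alpha_j),\qquad\alpha_j>0,\qquad\sum_j1/\alpha_j<\infty.
\]
\end{lemma}

\begin{proof}
By rotation invariance the transform has the form $\psi(h\cdot h)$, where $\psi$ is entire and $|\psi(w)|\leq Ce^{C|w|^{2/3}}$. By Hadamard's theorem it suffices to show that the zeros of $\psi$ are negative. For the sphere, this is the reality of the zeros of the Bessel function $J_{N/2-1}$.

For the quartic case, let $\mathcal P$ be the class of functions $Ce^{aw}\prod_{j=1}^n(w+\alpha_j)$ with $C,a,\alpha_j>0$ and $n\geq0$. It contains the transforms of isotropic Gaussians. Let $\psi\in\mathcal P$ and $\arg w=\theta\in(0,\pi)$. Then $\psi'/\psi=a+\sum_j(w+\alpha_j)^{-1}$ is nonzero, with argument in $(-\theta,0]$. Thus $\psi'$ has only real zeros. It has positive coefficients, so $\psi'\in\mathcal P$. Multiplying the measure by $1+\varepsilon|S|^2$ multiplies $\psi$ by
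\[
1+4\varepsilon\,\frac{\psi'}{\psi}\Big(\frac N2+w\frac{\psi''}{\psi'}\Big).
\]
The factor in parentheses has argument in $(0,\theta)$. The second summand thus has argument in $(-\theta,\theta)$ and cannot equal $-1$. Hence the new transform has only real zeros, and it again belongs to $\mathcal P$.

It follows that, for $\varepsilon=\sqrt{2\lambda/n}$ and large $n$, the density $(1+\varepsilon|S|^2)^ne^{-(\mu+n\varepsilon)|S|^2}$ has its transform in $\mathcal P$. These densities converge to $e^{-\lambda|S|^4-\mu|S|^2}$. They are bounded by $\exp(-\lambda|S|^4/(1+\varepsilon|S|^2)-\mu|S|^2)$, and therefore eventually by a fixed multiple of a Gaussian. We conclude by dominated convergence and Hurwitz's theorem.
\end{proof}

\subsection{Proof of Theorem \ref{thm:LY}}

\begin{proof}[Proof of Theorem \ref{thm:LY}]
Write $2S_x\cdot S_y=|S_x+S_y|^2-|S_x|^2-|S_y|^2$ and absorb the diagonal terms into the single-spin measures, which remain spherical or quartic. The ferromagnet is then proportional to
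\[
\prod_ce^{t_c|S(c)|^2}\prod_x\widetilde\rho_x(dS_x),
\]
where $c$ runs over the indicator functions of pairs $\{x,y\}$ and $t_c=J_{xy}/2$.

Substitute $h_x=(-iz_x^1,z_x^2,\dots,z_x^N)$. The region in the theorem becomes the tube $(\R^N)^V+iK$, and $h_x\cdot h_x=-\mathsf m(z_x,z_x)$, where $\mathsf m(y,y')=y^1y'^1-\sum_{j\geq2}y^jy'^j$. Let $z_x=\xi+i\eta$ with $\eta\in L$. If $\mathsf m(z_x,z_x)$ is real, then $\mathsf m(\xi,\eta)=0$. This forces $\mathsf m(\xi,\xi)\leq0$, and so $\mathsf m(z_x,z_x)<0$. Hence each factor $1+h_x\cdot h_x/\alpha$ with $\alpha>0$ is a stable polynomial in $z$.

By Lemma \ref{lem:single}, the transform $\Phi$ of $\prod_x\widetilde\rho_x$ is therefore a locally uniform limit of stable polynomials $p_n$, namely its partial products. They satisfy $|p_n|\leq\prod_x\psi_x(|h_x|^2)\leq Ce^{C|h|^{4/3}}$.

Let $(g_c)$ be independent standard Gaussian vectors in $\R^N$, and define
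\[
\mathcal TF(h)=\mathbb E\,F\Big(\Big(h_x+\sum_c\sqrt{2t_c}\,c_xg_c\Big)_{x\in V}\Big).
\]
Then $\mathcal T\Phi$ is a positive multiple of $\langle\exp(\sum_xh_x\cdot S_x)\rangle$. On polynomials in $z$, the operator $\mathcal T$ equals $\prod_ce^{-t_c\Box_c}$, so each $\mathcal Tp_n$ is stable by Proposition \ref{prop:flow}. By dominated convergence, $\mathcal Tp_n\to\mathcal T\Phi$ locally uniformly. The entire function $\mathcal T\Phi$ is positive at the origin, so by Hurwitz's theorem it has no zero in the tube.
\end{proof}

\end{document}
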